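\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title[Counting conical degeneracies]{Counting conical degeneracies of the lowest eigenvalue: spectrahedra with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conical degeneracies of the lowest eigenvalue of an affine family of real symmetric $n\times n$ matrices are the vertices of a spectrahedron. An explicit spectrahedron with at least $2^{n^2/18}$ vertices is constructed, which answers a question of Fawzi and Safey El Din. In a fixed dimension $d\geq2$ the maximal number of vertices is proved to be of order $n^d$. For $3\leq d\leq n^2/64$ its logarithm is proved to be of order $d\log(n^2/d)$. In particular, the two lowest eigenvalues of an affine 2-parameter family can meet in $n^3/27-O(n^2)$ non-degenerate conical points, which is a fixed proportion of the algebraic bound. An extension to complex Hermitian matrices is also described.
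\end{abstract}

\maketitle

\section{Introduction}

McMullen's upper bound theorem \cite{McM} gives the largest number of vertices of a polyhedron defined by $n$ linear inequalities in $\R^d$. It is at most $2^n$, and for fixed $d$ it is of order $n^{\lfloor d/2\rfloor}$. Such a polyhedron is the set where an affine family of diagonal $n\times n$ matrices is positive semidefinite. If the matrices are only required to be symmetric, the set is called a \emph{spectrahedron}. Its boundary is curved in general, but it may still have \emph{vertices}, that is, points whose normal cone has non-empty interior. They occur where several eigenvalue surfaces meet in a cone at the bottom of the spectrum. This paper is about the following problem.

\begin{problem}
Let $M:\R^d\to\R^{n\times n}$ be an affine family of real symmetric matrices, positive definite at some point. How many vertices can the spectrahedron
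\begin{equation*}
S_M=\{w\in\R^d: M(w)\succeq0\}
\end{equation*}
have?
\end{problem}

We denote the maximal number by $\nu(n,d)$. For a first example, take
\begin{equation*}
M(x,y,z)=\begin{pmatrix}1&x&y\\x&1&z\\y&z&1\end{pmatrix}.
\end{equation*}
There are four vertices, the points of $\{\pm1\}^3$ with $xyz=1$, and at each of them $0$ is a double eigenvalue. The $n\times n$ version of this example, the elliptope, has $2^{n-1}$ vertices \cite{LauPol}.

The problem matters in optimization, because a vertex is the optimal solution of a semidefinite program for an open set of objective functions, and because counting vertices bounds the size of a semidefinite description from below. Fawzi and Safey El Din \cite{FawSaf} proved that a convex body with a semidefinite description of size $n$ has at most $2^{n^2}$ vertices. They asked whether there are spectrahedra with $2^{\Omega(n^2)}$ vertices.

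The case $d=3$ belongs to real algebraic geometry. For generic $M$ the surface $\det M=0$ has $\binom{n+1}{3}$ complex nodes \cite{HarTu}, and the vertices are the nodes lying on $S_M$. The possible numbers of such nodes are known for $n=4$ \cite{DegIte,ORSV} and $n=5$ \cite{BKK}. To our knowledge, their maximal rate of growth in $n$ has not been determined.

Degree computations do not settle either question. A solution of the algebraic equations counts only if it is real, and only if the multiple eigenvalue is the \emph{lowest} one. Our way around this starts from the observation behind the algorithm of Berkolaiko and Parulekar \cite{BerPar}: a conical point is governed by the small block of the matrix in a frozen eigenvector basis, and it is non-degenerate exactly when the Jacobian of that block is invertible. They use this to locate a degeneracy of a given family. We choose the block first, as a system of equations with many regular real zeros, and then build an affine family around it, keeping the rest of the spectrum positive. The result is the following theorem.

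\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $r\geq1$ there is a compact spectrahedron of size $n=3r-1$ and dimension $d=r(r+1)/2$ with exactly $2^d$ vertices, all of them non-degenerate (see Definition~\ref{def:conical}). For all $n\geq2$,
\begin{equation}\label{eq:main_a}
2^{n^2/18}\leq\max_d\nu(n,d)\leq n\,2^{n(n+1)/2}.
\end{equation}
\item[(b)] For $3\leq d\leq n^2/64$,
\begin{equation}\label{eq:main_b}
\left(n^2/d\right)^{d/90}\leq\nu(n,d)\leq\left(n^2/d\right)^{2d}.
\end{equation}
\item[(c)] For every $d\geq2$ there is $c_d>0$ such that, for all $n\geq2d^2$,
\begin{equation}\label{eq:main_c}
c_d\,n^d\leq\nu(n,d)\leq n^d.
\end{equation}
If $d=r(r+1)/2$, the lower bound is attained by non-degenerate vertices. For $d=3$ and $n\geq6m$ there can be at least $4m^2(2m-1)$ of them.
\end{enumerate}
\end{theorem}

Part (a) answers the question of \cite{FawSaf}. Part (c) shows that the exponent $\lfloor d/2\rfloor$ for polyhedra becomes $d$ for spectrahedra. In the setting of \cite{BerPar} it takes the following form.

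\begin{corollary}\label{cor:two}
For every $n$ there is an affine family $A(x,y)$ of real symmetric $n\times n$ matrices with at least $n^3/27-O(n^2)$ non-degenerate conical points between its two lowest eigenvalues. No affine family has more than $\binom{n+1}{3}$.
\end{corollary}

The constants in these statements are not claimed to be optimal; Sections~\ref{sec:nodes} and \ref{sec:lifts} say what is left open. Section~\ref{sec:discussion} describes the constructions informally and credits the ideas they borrow. The criterion for a vertex is established in Section~\ref{sec:conical}, the theorem and its corollary are proved in Section~\ref{sec:proofs}, and examples are collected in Section~\ref{sec:examples}.

\subsection{Notation}

We write $\Sym_n$ for the space of real symmetric $n\times n$ matrices. A \emph{pencil} of size $n$ on $\R^d$ is an affine map
\begin{equation*}
M(w)=M_0+w_1M_1+\dots+w_dM_d\in\Sym_n
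\end{equation*}
which is positive definite for at least one $w$. By convexity, the points where it is positive definite are dense in $S_M$. The normal cone at $p\in S_M$ is
\begin{equation*}
\mathcal N_p=\{\xi\in\R^d:\langle\xi,w-p\rangle\leq0\ \text{ for all }w\in S_M\}.
\end{equation*}

The \emph{corank} of $p\in S_M$ is $r=\dim\Ker M(p)$. Let $V$ be an $n\times r$ matrix whose columns form an orthonormal basis of this kernel. The \emph{frozen block} at $p$ and its Jacobian are
\begin{equation}\label{eq:frozen}
\widetilde M^p(w)=V^TM(w)V,\qquad
J_p:\R^d\to\Sym_r,\quad J_ph=\sum_{i=1}^dh_iV^TM_iV.
\end{equation}
Here $V$ is computed at $p$ and is independent of $w$, so that $\widetilde M^p(w)=J_p(w-p)$.

A zero of a smooth map between spaces of equal dimension is \emph{regular} if the derivative there is invertible. By the implicit function theorem, if $\Psi(w,\delta)$ is smooth and $\Psi(\cdot,0)$ has a regular zero, then $\Psi(\cdot,\delta)$ has a regular zero nearby for all small $\delta$. We refer to this by saying that regular zeros \emph{persist}. It will always be applied to finitely many zeros at a time.

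\section{Discussion}\label{sec:discussion}

\subsection{Geometric interpretation}

Suppose that a pencil is split into blocks,
\begin{equation}\label{eq:schur}
\begin{pmatrix}C&B^T\\B&\Lambda\end{pmatrix},\qquad F=C-B^T\Lambda^{-1}B,
\end{equation}
with $C$ of size $r$. In the region where $\Lambda$ is positive definite, the spectrahedron is given by $F\succeq0$. Near a regular zero of $F$ it is therefore diffeomorphic to the tip of the cone of positive semidefinite $r\times r$ matrices. The task is to give $F$ many real zeros inside that region.

For part (a) we take $\Lambda=I$. The equation $F=0$ then consists of about $r^2/2$ quadratic equations, read off from a single matrix product $B^TB$. We scale the entries of $B$ so that each entry of the product is dominated by the square of its own variable. The scaling, with exponents that are quadratic in the indices, is the one by which Strassen \cite{Str} degenerated a matrix product into quadratically many independent scalar products.

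For part (b) the squares are replaced by polynomials of higher degree. They are encoded as sums over paths in a layered graph, as in Valiant's determinantal representations \cite{Val}. The dominant paths are straight lines in a grid, a device familiar from the work of Coppersmith and Elkin \cite{CopElk} on unique shortest paths.

Part (c) needs a different mechanism. Giving a polynomial of degree proportional to $n$ to each available variable produces only $n^{d-1}$ vertices, because one variable is used up in bringing the lowest eigenvalue to zero. The missing factor comes from a pencil of size $k$ in the plane, one component of whose kernel vector changes sign $\binom k2$ times along the boundary of the spectrahedron. We build it by adding one line at a time, in the spirit of Harnack's construction of plane curves \cite{Har}.

Earlier work on vertices includes the study of the elliptope and of other combinatorial relaxations \cite{LauPol,SilTun}, and the computation of the expected number of nodes on a random quartic spectrahedron \cite{BKL}. We know of no earlier construction reaching the growth rates in Theorem~\ref{thm:main}. The upper bounds are comparatively routine. One uses a standard argument with the B\'ezout inequality \cite{Hei}. The other adapts the count of solutions of the complementarity equations in \cite{FawSaf}, with the equations symmetrized as in \cite{AHO}.

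\subsection{Relation to conical points of eigenvalue surfaces}\label{sec:relation}

Let $A(x,y)$ be an affine family with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$, and put $M(x,y,\lambda)=A(x,y)-\lambda I$. Then $S_M$ is the region below the graph of $\lambda_1$. At a point where $\lambda=\lambda_1=\lambda_2<\lambda_3$, the derivative of the frozen block in $\lambda$ is $-I$. Hence $J_p$ is bijective exactly when the derivatives in $x$ and $y$ of the traceless part of the frozen block are linearly independent. This is the test for a non-degenerate conical point in \cite[Theorem 3.2]{BerPar}. The same test of surjectivity underlies Newton methods for inverse eigenvalue problems \cite{FNO}, and it is Arnold's transversality condition in the form used by Colin de Verdi\`ere \cite{CdV}.

By \cite[Theorem 1.1]{BerPar}, each of the points in Corollary~\ref{cor:two} attracts the frozen-basis iteration, with quadratic convergence. So that iteration can have of order $n^3$ basins of attraction, even for an affine family and the lowest pair of eigenvalues.

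\subsection{Complex Hermitian matrices}

For Hermitian pencils the frozen block takes values in a real vector space of dimension $r^2$. Section~\ref{sec:conical}, Lemma~\ref{lem:upper1} and the proof of Corollary~\ref{cor:two} carry over when transposes are replaced by adjoints and $\binom{n+1}{3}$ by the bound of Lemma~\ref{lem:upper1}. In Lemma~\ref{lem:tensor} one may take $\mathcal T$ to be the space of all Hermitian $r\times r$ matrices, with no change in the proof. The case $r=2$, $d=4$ shows that the maximal number of non-degenerate conical points between the two lowest eigenvalues of an affine Hermitian family $A(x,y,z)$ is of order $n^4$.

\section{Conical points and vertices}\label{sec:conical}

\begin{definition}\label{def:conical}
A point $p\in S_M$ is \emph{conical} if $J_p$ is injective, and \emph{non-degenerate} if $J_p$ is bijective.
\end{definition}

Neither property depends on the choice of $V$ in \eqref{eq:frozen}. A conical point of corank $r$ has $r(r+1)/2\geq d$, with equality precisely in the non-degenerate case. The next theorem is known in various forms (see, for example, \cite{SilTun}), and we prove it in the form we need.

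\begin{theorem}\label{thm:vertex}
A point of $S_M$ is a vertex if and only if it is conical. A conical point of corank $r$ is an isolated point of the set
\begin{equation*}
Z_r=\{w\in\C^d:\dim\Ker M(w)\geq r\}.
\end{equation*}
A non-degenerate point persists under small perturbations of the pencil.
\end{theorem}

The proof, like the constructions of Section~\ref{sec:proofs}, rests on the fact that an exact reduced block has the same derivative as the frozen one. This is the counterpart of \cite[Lemma 3.4]{BerPar}, with the Schur complement in place of the Riesz projector.

\begin{lemma}\label{lem:block}
Let $Q(w)$ be a smooth invertible matrix function defined near $p$. Suppose that $Q^TMQ$ has the block form \eqref{eq:schur}, with $C$ of size $r$ and $\Lambda(p)\succ0$. Then $M$ is congruent to $F\oplus\Lambda$ near $p$. If $F(p)=0$, then $p$ is a point of $S_M$ of corank $r$, and there is an invertible matrix $G$ such that
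\begin{equation*}
(\Diff_pF)h=G^T(J_ph)G\qquad\text{for all }h\in\R^d.
\end{equation*}
\end{lemma}

\begin{proof}
The congruence is block Gaussian elimination, and it gives the claim about the corank. Put
\begin{equation*}
W=Q\begin{pmatrix}I\\-\Lambda^{-1}B\end{pmatrix},\qquad\text{so that}\qquad
Q^TMW=\begin{pmatrix}F\\0\end{pmatrix},\qquad W^TMW=F.
\end{equation*}
If $F(p)=0$, then $M(p)W(p)=0$. As $W(p)$ has rank $r$, we get $W(p)=VG$ with $G$ invertible. Now differentiate $F=W^TMW$ at $p$. The two terms in which the derivative falls on $W$ contain the factor $M(p)W(p)$ or its transpose, and so they vanish. The remaining term is $G^T(J_ph)G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Take for $Q$ a constant orthogonal matrix of eigenvectors of $M(p)$ whose first $r$ columns are $V$. Then $B(p)=0$, and
\begin{equation}\label{eq:second_order}
F(w)=J_p(w-p)+O(|w-p|^2).
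\end{equation}

Suppose that $J_p$ is injective. For every $Z\succeq0$ in $\Sym_r$ and every $w\in S_M$ we have
\begin{equation*}
0\leq\tr\big(Z\widetilde M^p(w)\big)=\langle J_p^*Z,w-p\rangle,
\end{equation*}
so $-J_p^*Z\in\mathcal N_p$. The adjoint $J_p^*$ is onto, and therefore $\mathcal N_p$ has interior points.

Conversely, suppose that $J_ph=0$ with $h\neq0$. Choose $e$ with $M(e)\succ0$, so that $J_p(e-p)\succ0$. By \eqref{eq:second_order}, if $K$ is a large constant, the point $p+sh+Ks^2(e-p)$ lies in $S_M$ for all small $s$ of either sign. Every $\xi\in\mathcal N_p$ is then orthogonal to $h$, and $p$ is not a vertex.

The elimination and the estimate \eqref{eq:second_order} remain valid for complex $w$ near $p$. There $Z_r$ coincides with the zero set of $F$, in which $p$ is isolated if $J_p$ is injective. Finally, if $J_p$ is bijective then $p$ is a regular zero of $F$. It persists when the pencil is perturbed, and Lemma~\ref{lem:block} applies at the perturbed zero.
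\end{proof}

\section{Proof of the main result}\label{sec:proofs}

We first deduce Theorem~\ref{thm:main} from Lemmas~\ref{lem:upper1}--\ref{lem:tensor}, which are proved afterwards. Put $N=n(n+1)/2$. Replacing $M$ by $M\oplus(1)$, or by $M\oplus(w_{d+1})$, gives
\begin{equation}\label{eq:padding}
\nu(n+1,d)\geq\nu(n,d),\qquad\nu(n+1,d+1)\geq\nu(n,d),
\end{equation}
and the first operation preserves non-degeneracy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The spectrahedron is constructed in Lemma~\ref{lem:explicit}. Given $n\geq2$, let $r=\lfloor(n+1)/3\rfloor\geq(n-1)/3$. Then
\begin{equation*}
r(r+1)/2\geq(n-1)(n+2)/18\geq n^2/18,
\end{equation*}
which gives the lower bound in \eqref{eq:main_a}. The upper bound follows from Lemma~\ref{lem:upper2} and $\binom Nd\leq2^N$.

(b) Put $\kappa=n^2/d\geq64$. The function $d\mapsto(n^2/d)^d$ increases on $[1,n^2/e]$, so $n^2\leq\kappa^d$. Lemma~\ref{lem:upper2} now gives
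\begin{equation*}
\nu(n,d)\leq n\,(eN/d)^d\leq\kappa^{d/2}(e\kappa)^d\leq\kappa^{2d}.
\end{equation*}
For the lower bound, let $l\geq1$ be the largest integer with $l(2l+1)\leq d$, and let $t=\lfloor(\kappa/4)^{1/4}\rfloor\geq2$. Since $d<(l+1)(2l+3)$, we have $d-l(2l+1)\leq6l$ and $l^2>d/10$. By Lemma~\ref{lem:paths} and \eqref{eq:padding}, there is a pencil on $\R^d$ with at least $t^{l^2}$ vertices whose size is at most
\begin{equation*}
(t^2-t+8)\,l\leq\tfrac52t^2\sqrt{d/2}\leq2t^2\sqrt d\leq n.
\end{equation*}
As $\kappa<4(t+1)^4\leq t^9$, we obtain $t^{l^2}\geq\kappa^{d/90}$.

(c) The upper bound is Lemma~\ref{lem:upper1}. For the lower bound apply Lemma~\ref{lem:plane}, then Lemma~\ref{lem:tail} $d-2$ times, and then Lemma~\ref{lem:tensor}. For any $k,m\geq1$ this gives a pencil on $\R^d$ of size $r(k+(d-2)m)$ with at least
\begin{equation*}
2^{d-1}\binom k2m^{d-2}
\end{equation*}
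vertices. Here we may always take $r=d$. If $d=r(r+1)/2$ we may take this smaller $r$, and then the vertices are non-degenerate. The choice $k=m=\lfloor n/d^2\rfloor\geq2$ proves \eqref{eq:main_c}. For $d=3$, the choice $r=2$, $k=2m$ gives size $6m$ and $4m^2(2m-1)$ non-degenerate vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $M$ be the pencil on $\R^3$ from part (c), with $m=\lfloor n/6\rfloor\geq1$, and let $\mathcal V$ be its finite set of non-degenerate vertices. The tangent cone of $S_M$ at such a vertex is linearly isomorphic to the cone of positive semidefinite $2\times2$ matrices, so $S_M$ is not a polytope. Hence there is a point $e$ outside the convex hull of $\mathcal V$ with $M(e)\succ0$. Choose an affine function $f$ with $f(e)=0$ and $f>0$ on $\mathcal V$.

Regard $\R^3$ as the hyperplane $w_0=1$ in $\R^4$, extend $M$ and $f$ linearly, and restrict $M$ to the hyperplane $f=1$. The vector $e$ is parallel to this hyperplane. After a congruence by $M(e)^{-1/2}$, the restriction therefore has the form $A(x,y)-\lambda I$ in suitable affine coordinates. For $p\in\mathcal V$, non-degeneracy means that the linear map $w\mapsto V^TM(w)V$ on $\R^4$ is onto $\Sym_2$, with kernel $\R p$. It follows that $p/f(p)$ is a non-degenerate point of the restriction. By Section~\ref{sec:relation}, these points are non-degenerate conical points between $\lambda_1$ and $\lambda_2$.

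For the upper bound, recall that non-degenerate points persist under a perturbation to a generic pencil. The complex symmetric matrices of corank at least $2$ form a variety of codimension $3$ and degree $\binom{n+1}{3}$ \cite{HarTu}, which a generic affine 3-space meets in that many points.
\end{proof}

We turn to the lemmas, starting with the two upper bounds.

\begin{lemma}\label{lem:upper1}
$\nu(n,d)\leq n^d$.
\end{lemma}

\begin{proof}
We use the B\'ezout inequality \cite{Hei} in the following form. If $X\subset\C^d$ is irreducible and a polynomial $f$ does not vanish identically on $X$, then the components of $X\cap\{f=0\}$ have dimension $\dim X-1$ and total degree at most $\deg X\deg f$.

List the minors of $M(w)$ by decreasing order. Each has degree at most $n$, and each $Z_r$ is the common zero set of an initial segment of the list. We go through the list while maintaining a finite family of irreducible varieties, starting with $\C^d$ alone. When we reach a minor $f$, we keep a member $X$ if it is a point or if $f$ vanishes identically on it. Otherwise we replace $X$ by the components of $X\cap\{f=0\}$. The sum of $n^{\dim X}\deg X$ over the family starts at $n^d$ and never increases.

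Once the segment defining $Z_r$ has been processed, the family covers $Z_r$, and its members of positive dimension lie inside $Z_r$. So every isolated point of $Z_r$ is a member at that stage, and it is never removed later. By Theorem~\ref{thm:vertex}, the final family contains all the vertices.
\end{proof}

\begin{lemma}\label{lem:upper2}
$\nu(n,d)\leq n\binom Nd$.
\end{lemma}

\begin{proof}
It suffices to show that there are at most $\binom Nd$ vertices of each corank $r$. We may assume that $c=r(r+1)/2\geq d$. Let $p_i$ be these vertices, finitely many by Lemma~\ref{lem:upper1}. Let $V_i$ be the corresponding kernel bases, and put
\begin{equation*}
\mathcal K_i=\{V_iYV_i^T:Y\in\Sym_r\}\subset\Sym_n.
\end{equation*}
Choose an affine subspace $\mathcal L\subset\Sym_n$ of codimension $c$ which meets each $\mathcal K_i$ transversally in one point $X_i=V_iY_iV_i^T$, in such a way that the map $H\mapsto HY_i+Y_iH$ is invertible on $\Sym_r$. For each $i$ this is a non-empty Zariski open condition on $\mathcal L$, so a generic choice works.

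The pairs $(p_i,X_i)$ solve the $N$ equations
\begin{equation}\label{eq:complementarity}
M(w)X+XM(w)=0,\qquad(w,X)\in\R^d\times\mathcal L.
\end{equation}
Let $(h,\Xi)$ lie in the kernel of the linearization at $(p_i,X_i)$. Multiplying the linearized equation by $V_i^T$ on the left and by $V_i$ on the right gives
\begin{equation*}
(J_{p_i}h)Y_i+Y_i(J_{p_i}h)=0.
\end{equation*}
Hence $J_{p_i}h=0$, and so $h=0$. What remains is $M(p_i)\Xi+\Xi M(p_i)=0$. Since $M(p_i)\succeq0$, this forces $\Xi\in\mathcal K_i$, and then $\Xi=0$ by transversality.

The linearization is thus injective at each pair. Taking $d+N-c$ generic linear combinations of the equations \eqref{eq:complementarity}, we get a square system with every $(p_i,X_i)$ as a regular zero. Each equation has degree at most one in $w$ and at most one in $X$. By the multihomogeneous B\'ezout theorem \cite{MorSom}, such a system in $d+(N-c)$ unknowns has at most $\binom{d+N-c}{d}\leq\binom Nd$ isolated solutions.
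\end{proof}

Next comes the explicit construction. Its parameter is a symmetric matrix $x=(x_{ij})\in\Sym_r$, and we set $x_{ij}=0$ when an index lies outside $\{1,\dots,r\}$. Define a $(2r-1)\times r$ matrix $B(x)$ and an $r\times r$ matrix $\Gamma$ by
\begin{equation}\label{eq:explicit}
B(x)_{ai}=4^{-(a-2i)^2}x_{i,a-i},\qquad\Gamma_{ij}=16^{-(i-j)^2},
\end{equation}
where $2\leq a\leq2r$ and $1\leq i,j\leq r$.

\begin{lemma}\label{lem:explicit}
The pencil
\begin{equation*}
M(x)=\begin{pmatrix}\Gamma&B(x)^T\\B(x)&I\end{pmatrix}
\end{equation*}
defines a compact spectrahedron of dimension $d=r(r+1)/2$ with exactly $2^d$ vertices, all non-degenerate.
\end{lemma}

\begin{proof}
Let $\theta=\sum_{s\in\mathbb Z\setminus\{0\}}16^{-s^2}<0.13$. Since $\theta<1$, the matrix $\Gamma$ is strictly diagonally dominant, and $M(0)\succ0$. The spectrahedron is given by $B^TB\preceq\Gamma$. It is bounded because every variable occurs in $B$.

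Writing $a=i+j+s$, we have
\begin{equation*}
(a-2i)^2+(a-2j)^2=2(i-j)^2+2s^2.
\end{equation*}
Consequently the Schur complement $F=\Gamma-B^TB$ has the entries
\begin{equation}\label{eq:squares}
F_{ij}(x)=\Gamma_{ij}\big(1-x_{ij}^2-\rho_{ij}(x)\big),\qquad
\rho_{ij}(x)=\sum_{s\neq0}16^{-s^2}x_{i,j+s}\,x_{j,i+s}.
\end{equation}
We use the maximum norm on $\Sym_r$. On the cube $\|x\|\leq1.1$,
\begin{equation*}
\|\rho(x)\|\leq1.21\,\theta<0.16,\qquad\|\Diff_x\rho\|\leq2.2\,\theta<0.3.
\end{equation*}
Fix a symmetric matrix of signs $\sigma_{ij}=\pm1$ and consider the map
\begin{equation*}
x\longmapsto\Big(\sigma_{ij}\sqrt{1-\rho_{ij}(x)}\Big)_{ij}.
\end{equation*}
On the cube, the entries of the image have moduli between $0.9$ and $1.1$, and the Lipschitz constant is at most $0.3/1.8$. So the map has a fixed point, which is a zero of $F$ with sign pattern $\sigma$. At this point the derivative of $(x_{ij}^2+\rho_{ij})_{ij}$ is the sum of a diagonal operator with entries of modulus at least $1.8$ and an operator of norm less than $0.3$. The zero is therefore regular, and Lemma~\ref{lem:block} shows that it is a non-degenerate point. The sign patterns give $2^d$ distinct such points.

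Conversely, a vertex has corank at least $r$, so it is a zero of $F$, and this zero is regular by Lemma~\ref{lem:block}. A system of $d$ quadratic equations has at most $2^d$ regular zeros.
\end{proof}

\begin{lemma}\label{lem:paths}
For all $l\geq1$ and $t\geq2$ there is a pencil on $\R^{l(2l+1)}$, of size at most $(t^2-t+2)l$, with at least $t^{l^2}$ non-degenerate points.
\end{lemma}

\begin{proof}
We define a graph whose nodes are pairs $(s,a)$, arranged in layers $s=0,\dots,t$. Layer $0$ consists of the \emph{sources} $(0,ti)$ and layer $t$ of the \emph{sinks} $(t,tj)$, where $0\leq i,j<l$. Each interior layer contains the nodes with $0\leq a\leq t(l-1)$. There are at most $(t^2-t+2)l$ nodes in total.

For every pair $(i,j)$ we draw the straight path through the nodes
\begin{equation*}
\big(s,\;ti+s(j-i)\big),\qquad s=0,\dots,t,
\end{equation*}
and give its $s$-th edge the weight $\eps^{(j-i)^2}(x_{ij}-s)$. Here the $x_{ij}$ are $l^2$ independent variables. The endpoints of an edge determine $j-i$ and then $i$, so no edge lies on two of these paths.

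List the sources first, then the sinks, and then the interior nodes. Since $t\geq2$, the weighted adjacency matrix has the form $\left(\begin{smallmatrix}0&B^T\\B&E\end{smallmatrix}\right)$, with a zero block of size $2l$. Put
\begin{equation*}
M=\begin{pmatrix}C'\oplus C''&\delta B^T\\\delta B&I-\delta E\end{pmatrix},
\end{equation*}
where $C',C''\in\Sym_l$ are further variables. The number of variables is $l^2+l(l+1)=l(2l+1)$. For bounded $x$ and small $\delta$, the matrix $I-\delta E$ is positive definite and
\begin{equation*}
F=C'\oplus C''-\sum_{q\geq0}\delta^{q+2}B^TE^qB.
\end{equation*}
In particular, $M\succ0$ at $x=0$, $C'=C''=I$ when $\delta$ is small.

A walk from a source to a sink has at least $t$ steps, and a walk with exactly $t$ steps always moves forward. The entry of $F$ joining source $i$ to sink $j$ is therefore
\begin{equation*}
-\delta^t\big(f_{ij}(x,\eps)+\delta\,g_{ij}(x,\eps,\delta)\big),
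\end{equation*}
where $g_{ij}$ is smooth and $f_{ij}$ is the sum of the weights of the forward paths. Suppose that a forward path changes the coordinate $a$ by $\Delta_1,\dots,\Delta_t$. Then $\sum_s\Delta_s=t(j-i)$, and the power of $\eps$ in its weight is
\begin{equation*}
\sum_s\Delta_s^2=t(j-i)^2+\sum_s\big(\Delta_s-(j-i)\big)^2.
\end{equation*}
The straight path is the only minimizer. Hence $\eps^{-t(j-i)^2}f_{ij}$ is a polynomial in $(x,\eps)$ which equals $\prod_{s=1}^t(x_{ij}-s)$ at $\eps=0$.

These products have $t^{l^2}$ common regular zeros. The zeros persist for a small $\eps>0$, which we now fix, and then for a small $\delta>0$. At each of them, the source--sink block of $F$ vanishes. This block does not depend on $C'$ and $C''$, which are uniquely determined by requiring the two diagonal blocks of $F$ to vanish as well. The derivative of $F$ at the resulting points is block triangular and invertible, and Lemma~\ref{lem:block} completes the proof.
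\end{proof}

The last three lemmas prove part (c). They concern simple eigenvalues, which are turned into multiple ones only at the final step.

\begin{definition}\label{def:marked}
Let $R$ be a pencil of size $k$ on $\R^d$, and let $c_1,\dots,c_{d-1}\in\R^k$. Where the lowest eigenvalue $\lambda(w)$ of $R(w)$ is simple, let $u(w)$ be a local smooth choice of unit eigenvector. A \emph{marked point} of $(R;c_1,\dots,c_{d-1})$ is a regular zero of
\begin{equation*}
\Phi(w)=\big(\lambda(w),\langle c_1,u(w)\rangle,\dots,\langle c_{d-1},u(w)\rangle\big).
\end{equation*}
\end{definition}

Marked points persist under small changes of $R$ and of the $c_i$. We will enlarge $R$ by bordering it,
\begin{equation}\label{eq:border}
R_\delta=\begin{pmatrix}R&\delta B\\\delta B^T&L\end{pmatrix},
\end{equation}
with a constant matrix $B$ and an affine matrix function $L$. Suppose that $\lambda(p)=0$ is simple and $L(p)\succ0$. For $(w,\delta)$ near $(p,0)$, the lowest eigenvalue $\lambda_\delta$ of $R_\delta$ is then simple. The second block row of the eigenvalue equation shows that its unit eigenvector has the form
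\begin{equation}\label{eq:tail}
\big(u_\delta,\;-\delta(L-\lambda_\delta)^{-1}B^Tu_\delta\big).
\end{equation}
Here $\lambda_\delta$ and $u_\delta$ are smooth in $(w,\delta)$, and they reduce to $\lambda$ and $u$ at $\delta=0$. The same formula holds with the roles of the two blocks exchanged.

\begin{lemma}\label{lem:plane}
For every $k\geq1$ there are a pencil $R$ of size $k$ on $\R^2$ and a vector $c\in\R^k$ such that $(R;c)$ has at least $\binom k2$ marked points.
\end{lemma}

\begin{proof}
For $k=1$ take $R=1$ and $c=1$. Suppose that $(R;c)$ has size $k$ and that $\binom k2$ marked points have been chosen. We add one row and column and gain $k$ more points.

At a marked point $\Diff\lambda\neq0$, so the boundary of $S_R$ is smooth there. Hence $S_R$ is not the convex hull of the chosen points, and there is a point $e$ outside this hull with $R(e)\succ0$. Choose a non-constant affine function $\ell$ which vanishes at $e$ and is positive at the chosen points.

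Parametrize the line $\ell=0$ as $w=e+\tau h$. Since $R(e)\succ0$, there is an invertible $G$ with
\begin{equation*}
G^TR(e+\tau h)G=\diag(1+a_1\tau,\dots,1+a_k\tau).
\end{equation*}
After a small perturbation of $R$ and $c$, which preserves all the properties above, the $a_j$ are distinct and non-zero, and no entry of $G^Tc$ vanishes. For $b\in\R^k$ and $\gamma\in\R$ we have, on the line,
\begin{equation}\label{eq:chord}
\gamma-\langle c,R^{-1}b\rangle=\gamma-\sum_{j=1}^k\frac{(G^Tc)_j(G^Tb)_j}{1+a_j\tau}=\frac{q(\tau)}{\prod_j(1+a_j\tau)}.
\end{equation}
By partial fractions, every polynomial $q$ of degree at most $k$ arises in this way. Choose $b$ and $\gamma$ so that $q$ has $k$ simple roots in the interval around $\tau=0$ on which $R\succ0$.

Define $R_\delta$ by \eqref{eq:border} with $B=b$ and $L=\ell$, and let $c_\delta=(c,\delta\gamma)$. For small $\delta$, the matrix $R_\delta$ is positive definite at some point near $e$. At the old marked points $\ell>0$, so they persist by \eqref{eq:tail}.

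Near a root of $q$, the lowest eigenvalue of $R_0$ is $\ell(w)$. We apply \eqref{eq:tail} with the blocks exchanged, and divide the second component of the map $\Phi$ of $(R_\delta;c_\delta)$ by $\delta$. The result is smooth in $(w,\delta)$, and at $\delta=0$ it equals
\begin{equation*}
\big(\ell(w),\;\gamma-\langle c,(R(w)-\ell(w)I)^{-1}b\rangle\big).
\end{equation*}
By \eqref{eq:chord}, each root of $q$ is a regular zero of this map. For small $\delta\neq0$ we therefore have $\binom k2+k=\binom{k+1}2$ marked points.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $(R;c_1,\dots,c_{d-1})$ has size $k$ on $\R^d$ and at least $z$ marked points. Then for every $m\geq1$ there is a pencil of size $k+m$ on $\R^{d+1}$ which, with a suitable choice of $d$ vectors, has at least $mz$ marked points.
\end{lemma}

\begin{proof}
Denote the new variable by $y$. Choose $b\in\R^k$ with $\langle b,u(p)\rangle\neq0$ at each of the $z$ marked points $p$. In \eqref{eq:border} take
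\begin{equation*}
L(y)=\diag(y+1,\dots,y+m),
\end{equation*}
and let all $m$ columns of $B$ equal $b$. For small $\delta$ this is a pencil. Define $\beta\in\R^m$ by the partial fraction expansion
\begin{equation*}
\varphi(y):=\prod_{j=1}^m\frac{y-j}{y+j}=1-\sum_{j=1}^m\frac{\beta_j}{y+j}.
\end{equation*}
As the $d$ vectors we take $(c_1,0),\dots,(c_{d-1},0)$ and $(\delta b,\beta)$.

The inner product of the last vector with the eigenvector \eqref{eq:tail} is $\delta\langle b,u_\delta\rangle\varphi(y-\lambda_\delta)$. After this component is divided by $\delta$, the map of Definition~\ref{def:marked} is smooth in $(w,y,\delta)$, and at $\delta=0$ it equals
\begin{equation*}
\big(\Phi(w),\;\langle b,u(w)\rangle\,\varphi(y-\lambda(w))\big).
\end{equation*}
It vanishes at the points $(p,j)$ for $j=1,\dots,m$, where its derivative is block triangular and invertible. These $mz$ zeros persist.
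\end{proof}

\begin{lemma}\label{lem:tensor}
Suppose that $(R;c_1,\dots,c_{d-1})$ has size $k$ on $\R^d$ and at least $z$ marked points. Let $\mathcal T$ be either the space of diagonal matrices of size $r=d$, or, if $d=r(r+1)/2$, the space $\Sym_r$. Then there is a pencil of size $rk$ on $\R^d$ with at least $2^{d-1}z$ conical points. If $\mathcal T=\Sym_r$, these points are non-degenerate.
\end{lemma}

\begin{proof}
Choose a basis $I,T_1,\dots,T_{d-1}$ of $\mathcal T$, and put
\begin{equation*}
M(w)=R(w)\otimes I+\eps\sum_{i=1}^{d-1}P_i\otimes T_i,\qquad P_i=c_ic_i^T-\eta^2I.
\end{equation*}
For small $\eps$, this matrix is positive definite at some point. Let
\begin{equation*}
g_i(w)=\langle u,P_iu\rangle=\langle c_i,u(w)\rangle^2-\eta^2.
\end{equation*}
The components of $\Phi$ are local coordinates near each marked point. For a small $\eta>0$, which we fix, the map $(\lambda,g_1,\dots,g_{d-1})$ therefore has $2^{d-1}$ regular zeros near each marked point. They are given by $\lambda=0$ and $\langle c_i,u\rangle=\pm\eta$.

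Near one of these zeros, complete $u(w)$ to a smooth orthogonal matrix $\big(u(w),U(w)\big)$, and let $Q=(u,U)\otimes I$. Then $Q^TMQ$ has the form \eqref{eq:schur}, with
\begin{equation*}
C=\lambda I+\eps\sum_ig_iT_i,\qquad B=O(\eps),\qquad\Lambda=U^TRU\otimes I+O(\eps).
\end{equation*}
Since $\lambda$ is the lowest eigenvalue and is simple, $\Lambda\succ0$ for small $\eps$. Thus
\begin{equation*}
F=\lambda I+\eps\sum_ig_iT_i+\eps^2H(w,\eps),
\end{equation*}
where $H$ is smooth. Moreover, $H$ takes values in $\mathcal T$. This is automatic for $\mathcal T=\Sym_r$. In the diagonal case it holds because $Q^TMQ$ is the direct sum of $r$ matrices of size $k$, and the Schur complement is taken in each summand separately.

Write $H=H_0I+\sum_iH_iT_i$. For $\eps\neq0$, the equation $F=0$ is equivalent to
\begin{equation*}
\lambda+\eps^2H_0=0,\qquad g_i+\eps H_i=0\quad(i=1,\dots,d-1).
\end{equation*}
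The $2^{d-1}z$ regular zeros at $\eps=0$ persist. At each of the perturbed zeros, $\Diff F$ is a bijection from $\R^d$ onto $\mathcal T$, and Lemma~\ref{lem:block} gives the conclusion.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Eight vertices in dimension three}

For $r=2$, write $x=x_{11}$, $y=x_{12}$ and $z=x_{22}$. The pencil of Lemma~\ref{lem:explicit} is
\begin{equation*}
M=\begin{pmatrix}
1&1/16&x&y/4&0\\
1/16&1&0&y/4&z\\
x&0&1&0&0\\
y/4&y/4&0&1&0\\
0&z&0&0&1
\end{pmatrix},
\end{equation*}
and its Schur complement is
\begin{equation*}
F=\begin{pmatrix}1-x^2-y^2/16&(1-y^2)/16\\(1-y^2)/16&1-z^2-y^2/16\end{pmatrix}.
\end{equation*}
The vertices are the eight points $\big(\pm\sqrt{15}/4,\pm1,\pm\sqrt{15}/4\big)$.

The construction overtakes the elliptope at $r=5$, where $n=14$ and the two counts are $2^{15}$ and $2^{13}$. At $r=20$ we have $n=59$, and the counts are $2^{210}$ and $2^{58}$.

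\subsection{Sections of the operator norm ball}

The inequality $B^TB\preceq\Gamma$ says that $B(x)\Gamma^{-1/2}$ has operator norm at most $1$, and the equation $F=0$ says that this matrix is an isometry. So Lemma~\ref{lem:explicit} exhibits a central section of the operator norm ball of $(2r-1)\times r$ matrices which has dimension $d=r(r+1)/2$ and $2^d$ vertices. A cube of that dimension has the same number of vertices, but it needs $2d$ linear inequalities. Here the matrix inequality has size less than $3\sqrt{2d}$.

\subsection{Nodes of determinantal surfaces}\label{sec:nodes}

Non-degenerate points persist, so the pencil on $\R^3$ in Theorem~\ref{thm:main}(c) can be perturbed to a generic one. The surface $\det M=0$ then has exactly $\binom{n+1}{3}$ complex nodes, and a proportion of at least $2/9-O(1/n)$ of them are real and lie on the spectrahedron. For $n\leq5$ all the nodes can lie there \cite{DegIte,ORSV,BKK}. Our argument does not decide whether this is possible for every $n$. It places the maximal number between $n^3/27-O(n^2)$ and $(n^3-n)/6$.

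\subsection{Semidefinite lifts}\label{sec:lifts}

By the bound in \cite{FawSaf}, a convex body with $v$ vertices cannot be the projection of a spectrahedron of size less than $\sqrt{\log_2v}$. The bodies of Lemma~\ref{lem:explicit} are themselves spectrahedra, of size less than $3\sqrt{2\log_2v}$. The bound is therefore sharp up to a constant factor. For $r\geq2$ these bodies are not polytopes, and we do not answer the corresponding question for polytopes, which is also raised in \cite{FawSaf}.

\end{document}
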